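\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lemm}[subsection]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\dd}{\mathfrak d}
\newcommand{\pp}{\mathfrak p}
\newcommand{\nr}{{\rm nr}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cs}{cs}

\title[Unramified cohomology over finite rings]
{Unramified cohomology of groups of Lie type $A_\ell$ over finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=\PSL(n,R)$, where $R$ is a finite commutative ring, and let $V$ be a faithful complex representation of $G$. When $R$ is a field, Bogomolov, Maciel and Petrov showed that the unramified Brauer group $B_0(G)$ of $V/G$ is trivial. We prove this for every $R$ if $n\ge3$, and for every $R$ of order prime to $6$ if $n=2$. The next invariant behaves differently: for large primes $p$ we prove that $H^3_\nr(\PSL(n,\Z/p^k))\ne0$ if $n=2$, $k\ge3$, or if $n\ge3$, $k\ge2$. Hence $V/G$ is not stably rational for these groups. For $n=2,3$ the bounds on $k$ are shown to be sharp.
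\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{1}
\section*{Introduction}

Let $G$ be a finite group with a faithful complex representation $V$. Noether's problem asks whether $V/G$ is rational. The basic obstructions to stable, and even retract, rationality are the unramified cohomology groups \cite{CO}
\[
H^i_\nr(G):=H^i_\nr(\C(V)^G,\Q/\Z),\qquad i>0.
\]
Saltman \cite{Sal} found the first groups with $H^2_\nr(G)\neq0$, and Bogomolov \cite{Bog1} identified this invariant with the group $B_0(G)$ of classes in $H^2(G,\Q/\Z)$ that vanish on all Abelian subgroups. Peyre \cite{Pey} described $H^3_\nr(G)$ and constructed $p$-groups for which it is nonzero although $B_0(G)=0$; smaller examples are in \cite{HKY}.

Bogomolov \cite{Bog2} conjectured that finite simple groups have no unramified cohomology. Bogomolov, Maciel and Petrov \cite{BMP} proved that $B_0(\PSL(n,F_q))=0$, and Kunyavski\u\i\ \cite{Kun} extended this to all finite simple groups. Higher degrees are treated in \cite{BPT} for groups of Lie type, at primes other than the characteristic.

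We keep the type $A_\ell$ and replace $F_q$ by a finite commutative ring $R$. We write $\PSL(n,R)$ for the quotient of $\SL(n,R)$ by its scalar matrices. In degree two the theorem of \cite{BMP} persists.

\begin{thm}\label{A}
Let $R$ be a finite commutative ring. Then
\[
B_0(\PSL(n,R))=0
\]
for all $n\ge3$. The same holds for $n=2$ if every local factor of $R$ is a field or has a residue field of odd order greater than $3$.
\end{thm}

Our main result, Theorem~\ref{main}, is that the vanishing stops in degree three, already for the congruence quotients of the modular group. It gives lower bounds for $H^3_\nr(\PSL(n,\Z/p^k))$ that grow exponentially with $k$, and it has the following consequence.

\begin{coro}\label{B}\
\begin{enumerate}
\item Let $m$ be prime to $6$. Then $H^3_\nr(\PSL(2,\Z/m))=0$ if and only if $m$ is cube-free.
\item Let $m$ be prime to $210$. Then $H^3_\nr(\PSL(3,\Z/m))=0$ if and only if $m$ is square-free.
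\item For each $n\ge3$ there is a number $p_0(n)$ such that $H^3_\nr(\PSL(n,\Z/m))\ne0$ whenever $p^2\mid m$ for a prime $p\ge p_0(n)$.
\end{enumerate}
In the vanishing cases of $(1)$ and $(2)$, $H^i_\nr$ is trivial for all $i>0$.
\end{coro}

For instance, $V/G$ is not retract rational for the perfect groups $\PSL(2,\Z/125)$ and $\PSL(3,\Z/121)$, and the Brauer group does not detect this. These groups are not simple, so our results do not decide Bogomolov's conjecture. We do not determine the exact order of $H^3_\nr$, and in degree three we do not treat the primes $2,3$ for $n=2$, or the primes below $11$ for $n\ge3$.

In degree two we combine the method of \cite{BMP}, which writes scalar matrices as commutators, with Steinberg symbols. The connection between $B_0$ and $K_2$ appears in \cite{Mor}. In degree three we use Peyre's theorem and the known group $K_3(\Z/p^k)$. Section~5 is suggested by Kirillov's orbit method, and Section~6 imitates the Chern--Simons form. The difference between $n=2$ and $n\ge3$ at level $p^2$ parallels the theorem of Merkurjev and Scavia \cite{MS} that Galois representations modulo an odd prime $p$, of dimension at least three, need not lift modulo $p^2$.

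\section{The groups $B_0(G)$ and $H^3_\nr(G)$}

A class in $H^2(G,\Q/\Z)$ corresponds to a central extension $E\to G$ by $\Q/\Z$. It lies in $B_0(G)$ exactly when
\begin{equation}\label{comm}
\text{commuting elements of $G$ have commuting lifts in $E$.}
\end{equation}
In particular $B_0(G_1\times G_2)=0$ if $B_0(G_1)=B_0(G_2)=0$, since splittings over the two factors commute.

\begin{lemm}\label{syl}
Suppose that every Sylow subgroup of $G$ is a direct product of groups having an Abelian normal subgroup with cyclic quotient. Then $H^i_\nr(G)=0$ for all $i>0$. In particular $B_0(G)=0$.
\end{lemm}

\begin{proof}
A group with an Abelian normal subgroup and cyclic quotient has a retract rational field of invariants over $\C$ \cite{Kan}. Hence so does each Sylow subgroup $S$ of $G$, and $H^i_\nr(S)=0$ by \cite{Mer}. Restriction and corestriction show that $[G:S]$ annihilates $H^i_\nr(G)$ for every $S$.
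\end{proof}

For $g\in G$, the homomorphism $\Z\times C_G(g)\to G$, $(j,h)\mapsto g^jh$, and the slant product with the generator of $H_1(\Z)$ define the residue
\[
\partial_g:H^3(G,\Q/\Z)\longrightarrow H^2(C_G(g),\Q/\Z).
\]
On cochains, the slant product with the generator $t$ of $\Z$ is
\begin{equation}\label{slant}
(\partial f)(h,h')=f(t,h,h')-f(h,t,h')+f(h,h',t).
\end{equation}
Let $U(G)$ be the intersection of the kernels of all $\partial_g$. Let $N(G)$ be the subgroup of $H^3(G,\Q/\Z)$ generated by the classes $\cor_H^G(\chi\cup\beta\psi)$, where $H\subset G$ is a subgroup, $\chi,\psi\in H^1(H,\Q/\Z)$, and $\beta\psi\in H^2(H,\Z)$ is the Bockstein of $\psi$. We call the elements of $N(G)$ negligible.

\begin{thm}[Peyre \cite{Pey}, Theorem 1]\label{peyre}
We have $N(G)\subset U(G)$, and inflation induces a surjection $U(G)/N(G)\to H^3_\nr(G)$ whose kernel is annihilated by a power of $2$.
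\end{thm}

The product $\chi\cup\beta\psi$ is symmetric. Thus for odd $p$ the $p$-primary part $N(G)_{(p)}$ is generated by the classes $\cor_H^G(\chi\cup\beta\chi)$ with $\chi\in H^1(H,\Q_p/\Z_p)$.

\begin{lemm}\label{res}
Let $\gamma\in H^3(G,\Q_p/\Z_p)$.
\begin{enumerate}
\item The order of $g$ annihilates $\partial_g\gamma$. If $\partial_g\gamma=0$ for all $p$-elements $g$, then $\gamma\in U(G)$.
\item If $\gamma\in U(G)$ and $Z$ is a central subgroup of order prime to $p$, then $\gamma$ is inflated from $U(G/Z)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The restriction of $\partial_{g^j}\gamma$ to $C_G(g)$ is $j\,\partial_g\gamma$. This gives (1). A $p$-element of $G/Z$ lifts to a unique $p$-element $g$ of $G$, so its centralizer is $C_G(g)/Z$. Dividing by $Z$ does not change cohomology with coefficients in $\Q_p/\Z_p$, and (2) follows.
\end{proof}

\section{Finite rings and $H^2(G,\Q/\Z)$}

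In this section we prove Theorem~\ref{A}. Since $\PSL(n,-)$ preserves products, we may assume that $R$ is local. The case of a field is in \cite{BMP}, so for $n=2$ we assume that the residue field has odd order greater than $3$.

We use the following facts from \cite[Proposition 1.1 and Theorem 2.13]{Ste}. The Steinberg group $\St(n,R)$ maps onto $\SL(n,R)$, and the kernel is generated by the central symbols
\[
\{u,v\}=h_{12}(u)h_{12}(v)h_{12}(uv)^{-1},\qquad u,v\in R^*,
\]
where the $h_{ij}(u)$ are the standard lifts of diagonal matrices. One has $\{u,1-u\}=1$ when $1-u$ is a unit. Every symbol for $n\ge3$, and every symbol $\{u^2,v\}$ for $n=2$, is a commutator of lifts of two diagonal matrices.

\begin{lemm}\label{sl}
The group $B_0(\SL(n,R))$ is trivial.
\end{lemm}

\begin{proof}
Let $E$ be a central extension satisfying \eqref{comm}. Denote elementary matrices by $x_{ij}(a)$ and arbitrary lifts to $E$ by a tilde.

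Let $n\ge3$ and fix $i\ne j$. The matrices $x_{ik}(a),x_{kj}(b)$ with $k\ne i,j$ generate a Heisenberg group. By \eqref{comm} its preimage in $E$ has nilpotency class two, so commutators in it are bimultiplicative. For any $k,l\ne i,j$, possibly equal, the matrices $x_{ik}(a)x_{lj}(1)$ and $x_{il}(ab)x_{kj}(b)$ commute. Hence
\[
[\tilde x_{ik}(a),\tilde x_{kj}(b)]=[\tilde x_{il}(ab),\tilde x_{lj}(1)].
\]
This element therefore depends only on $i,j$ and $ab$; call it $y_{ij}(ab)$. The lifts $y_{ij}(a)$ are additive in $a$, and by \eqref{comm} they satisfy the remaining Steinberg relations. We obtain a map $\St(n,R)\to E$. It kills the symbols by \eqref{comm}, so it splits $E$.

Let $n=2$. Choose a unit $t$ with $t^2-1\in R^*$, and put $d={\rm diag}(t,t^{-1})$. The preimage of the root subgroup $x_{12}(R)$ is Abelian. Hence $a\mapsto[\tilde d,\tilde x_{12}(a/(t^2-1))]$ is an additive section over it, and it is equivariant for all diagonal matrices by \eqref{comm}. It is the only such section, because $d$ fixes no nontrivial character of $x_{12}(R)$. The same holds for $x_{21}(R)$, and by uniqueness the antidiagonal matrices interchange the two sections. So we again have a map $\St(2,R)\to E$.

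The images of the symbols form a symmetric $2$-cocycle on $R^*$ that is trivial when one argument is a square. It therefore depends only on classes in $R^*/R^{*2}\cong\Z/2$. If $\nu$ is a nonsquare in the residue field, the equation $\nu x^2+\nu y^2=1$ has a solution there, necessarily with $xy\neq0$. Thus there is a unit $u$ for which both $u$ and $1-u$ are nonsquare units. Since $\{u,1-u\}=1$, all symbols have trivial image.
\end{proof}

\begin{lemm}\label{scal}
Every scalar matrix $\zeta\in\SL(n,R)$ is a product of scalar matrices of the form $[A,B]$ with $A,B\in\SL(n,R)$.
\end{lemm}

\begin{proof}
If $\zeta^d=1$, let $A={\rm diag}(1,\zeta,\dots,\zeta^{d-1})$ and let $B$ be the cyclic shift with one entry replaced by an arbitrary unit. Then $[A,B]=[B^{-1},A]=\zeta$, $\det A=\zeta^{d(d-1)/2}$, and $\det B$ can be prescribed. There are four cases.
\begin{enumerate}
\item If $n$ is odd, take $d=n$.
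\item If $n\equiv2\pmod4$ and $n\ge6$, we may assume that $\zeta^d=1$ with $d=2$ or $d=n/2$. Take $n/d\ge2$ blocks, using both $(A,B)$ and $(B^{-1},A)$. Then both determinants can be made equal to $1$.
\item Let $n=2r$ with $r$ even. In the algebra generated over $R$ by invertible $A,B$ with $AB=\zeta BA$,  the elements $A^2$ and $B^r$ commute. Induce their character $A^2\mapsto a$, $B^r\mapsto b$ to a free module of rank $n$. On this module
\[
\det A=(-a)^r\zeta^{r(r-1)},\qquad \det B=b^2\zeta^{-r}.
\]
Take $a=-\zeta^{1-r}$ and $b=\zeta^{r/2}$.
\item If $n=2$, then $\zeta=\pm1$. By Hensel's lemma $a^2+b^2=-1$ is solvable in $R$. As in \cite{BMP}, the matrices $\left(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ have commutator $-1$.\qedhere
\end{enumerate}
\end{proof}

Now let $E$ be a central extension of $\PSL(n,R)$ satisfying \eqref{comm}. By Lemma~\ref{sl} the projection from $\SL(n,R)$ lifts to $E$. By Lemma~\ref{scal} and \eqref{comm} the lift kills the scalars, so $E$ splits. This proves Theorem~\ref{A}.

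\section{The group $\SL(2,\Z_p)$ and its linking form}

From now on $p\ge5$. Let $\Gamma\subset\SL(2,\Z_p)$ and $P\subset\SL(3,\Z_p)$ be the groups of matrices that are upper unitriangular modulo $p$. We embed $\Gamma$ in $P$, and both groups in larger matrix groups, as upper left blocks. Let $\Gamma_a$ be the kernel of $\SL(2,\Z_p)\to\SL(2,\Z/p^a)$. Cohomology of profinite groups is continuous, and $H^\vee=H^1(H,\Q_p/\Z_p)$.

The group $\Gamma$ is torsion-free, so by \cite{Laz} it is a Poincar\'e duality group of dimension three. It is orientable because its Abelianization is finite. Thus for open subgroups $\Delta\subset\Gamma$ we have isomorphisms
\[
\int_\Delta:H^3(\Delta,\Q_p/\Z_p)\longrightarrow\Q_p/\Z_p,
\]
compatible with corestriction and unique up to a common unit of $\Z_p$. We also write $\int_\Gamma\gamma$ for a class $\gamma$ on a group to which $\Gamma$ maps. The proof of the main theorem has three steps:
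\begin{itemize}
\item we bound $\int_\Gamma$ on negligible classes (Section 5);
\item we find a class on $\SL(n,\Z/p^k)$ whose integral has order $p^{2k-2}$ (Section 6);
\item we bound the orders of the residues (Section 7).
\end{itemize}

We need the Lazard correspondence. A torsion-free $p$-adic analytic pro-$p$ group $H$ of dimension less than $p$ is saturable \cite[Theorem A]{GK}. Consequently $\h=\log H$ is a Lie lattice, and the logarithm induces an isomorphism
\begin{equation}\label{laz}
H/[H,H]\cong\h/[\h,\h];
\end{equation}
see \cite{Laz} and \cite{GS}. This applies to all open subgroups of $\Gamma$, and to those of $P$ when $p\ge11$. Applying \eqref{laz} to characters of order $p$, we see that $\log$ preserves the indices of open subgroups.

For a linear form $\xi:\h\to\Q_p$ put $d\xi(X,Y)=\xi([X,Y])$. By \eqref{laz}, each $\chi\in H^\vee$ equals $\xi\circ\log$ modulo $\Z_p$ for some $\xi$ such that $d\xi$ is integral on $\h$. We say that $\xi$ \emph{represents} $\chi$. We shall often use that a sublattice $\h'\subset\h$ of index $D$ satisfies
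\begin{equation}\label{ind}
D\,\Lambda^i\h\subset\Lambda^i\h'\quad\text{for all }i.
\end{equation}

Let $e,f,h$ be the standard basis of $\mathfrak{sl}_2$. The lattice $\log\Gamma$ has basis $e,pf,ph$. Put $v=e\wedge pf\wedge ph$ and $v_\Delta=[\Gamma:\Delta]v$, so that $v_\Delta$ generates $\Lambda^3\dd$ for $\dd=\log\Delta$. A direct computation gives
\begin{equation}\label{kill}
(\xi\wedge d\eta)(v)=p^2\bigl(\xi(h)\eta(h)+2\xi(e)\eta(f)+2\xi(f)\eta(e)\bigr).
\end{equation}

\begin{lemm}\label{link}
The integrals can be normalized so that, for all open $\Delta\subset\Gamma$ and all $\chi,\psi\in\Delta^\vee$ represented by $\xi,\eta$,
\[
\int_\Delta\chi\cup\beta\psi=(\xi\wedge d\eta)(v_\Delta)\quad\text{in }\Q_p/\Z_p.
\]
\end{lemm}

\begin{proof}
Denote the left and right sides by $\lambda_\Delta(\chi,\psi)$ and $\mu_\Delta(\chi,\psi)$. The group $\Delta^\vee$ is finite and $\beta:\Delta^\vee\to H^2(\Delta,\Z_p)$ is injective, so $\lambda_\Delta$ is a perfect pairing by Poincar\'e duality. The pairing $\mu_\Delta$ does not depend on the choice of $\xi$, since $d\eta$ is integral on $\dd$, and it is symmetric by \eqref{kill}. It is perfect because the three brackets of a basis of $\dd$ form a basis of $[\dd,\dd]$. Hence
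\[
\lambda_\Delta(\chi,\psi)=\mu_\Delta(\phi_\Delta\chi,\psi)
\]
for a unique automorphism $\phi_\Delta$ of $\Delta^\vee$.

Let $\Delta'\subset\Delta$ have index $p$, and let $\eta$ represent a character $\psi$ of $\Delta'$. By \eqref{ind}, $p\eta$ represents a character of $\Delta$. This character is $\cor\psi$, since both take the value $\psi(g^p)$ at each $g\in\Delta\setminus\Delta'$. Thus restriction and corestriction are adjoint for the pairings $\mu$, as they are for the pairings $\lambda$. It follows that the maps $\phi_\Delta$ commute with restriction.

For $1\ne g\in\Gamma$, the direct limit of the groups $\Delta^\vee$ with $g\in\Delta$ is the character group $\Q_p/\Z_p$ of the closed subgroup generated by $g$. The maps $\phi_\Delta$ act on this limit by a unit $u(g)\in\Z_p^*$. So
\[
(\phi_\Delta\chi)(g)=u(g)\chi(g)\quad\text{whenever }g\in\Delta,
\]
and $u(g^p)=u(g)$. In particular, the dual of $\phi_{\Gamma_a}$ sends each element of $\Gamma_a/[\Gamma_a,\Gamma_a]\cong(\Z/p^a)^3$ to a multiple of itself, so it is a scalar. Therefore $u$ is constant modulo $p^a$ on $\Gamma_a\setminus\Gamma_{a+1}$. For any $g\neq1$ and all large $a$, this set contains some $g^{p^j}$. Hence $u$ is constant, and we rescale the integrals to make it $1$.
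\end{proof}

\section{Negligible classes}

\begin{lemm}\label{neg2}
Let $\Gamma\to G$ be a homomorphism to a finite group which is trivial on $\Gamma_k$. Then $p^{k-1}\int_\Gamma\gamma=0$ for all $\gamma\in N(G)_{(p)}$.
\end{lemm}

\begin{proof}
By the double coset formula it suffices to treat $\int_\Delta\chi\cup\beta\chi$, where $\Delta\supset\Gamma_k$ and $\chi$ is trivial on $\Gamma_k$. Put $D=[\Gamma:\Delta]$. By Lemma~\ref{link} the integral equals
\[
Dp^2\bigl(\xi(h)^2+4\xi(e)\xi(f)\bigr).
\]
By \eqref{ind}, the form $D\,d\xi$ is integral on $e\wedge pf$ and on $ph\wedge e$. So $Dp\,\xi(h)$ and $Dp\,\xi(e)$ lie in $\Z_p$. Finally $p\,\xi(h)$ and $p\,\xi(f)$ lie in $p^{1-k}\Z_p$, because $\chi$ is trivial on $\Gamma_k$.
\end{proof}

In rank two the negligible classes contribute nothing. To see this we first compute the corestriction to $P$.

\begin{lemm}\label{transfer}
Let $p\ge11$. Let $H_0\subset P$ be an open subgroup of index $D$, and let $\xi$ represent $\chi\in H_0^\vee$. Then
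\[
\int_\Gamma\cor_{H_0}^P(\chi\cup\beta\chi)=D\,(\xi\wedge d\xi)(v)\quad\text{in }\Q_p/\Z_p.
\]
\end{lemm}

\begin{proof}
Let $J\subset M_3(\Z_p)$ consist of the matrices that are strictly upper triangular modulo $p$, so that $J^{r+3}=pJ^r$. Put $P_r=P\cap(1+J^r)$. Then $\pp_r=\log P_r$ is the traceless part of $J^r$. Refining the filtration by the subgroups $H_0P_r$, we get a chain $H_0\subset H_1\subset\dots\subset P$ with the following property: $H_{j-1}$ is normal of index $p$ in $H_j=H_{j-1}\langle y\rangle$, where $y\in P_r$ and $P_{r+1}\subset H_{j-1}$ for some $r\ge1$.

For $x\in P$ let $\iota_x:\Gamma\to P$ be the map $g\mapsto xgx^{-1}$. We prove by induction on $j$ that, whenever $\Delta\subset\Gamma$ is open and $\iota_x(\Delta)\subset H_j$,
\begin{equation}\label{step}
\int_\Delta\iota_x^*\cor_{H_0}^{H_j}(\chi\cup\beta\chi)=p^j(\xi\wedge d\xi)(w),\qquad w={\rm Ad}(x)v_\Delta.
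\end{equation}
For $j=0$ this is Lemma~\ref{link}. Let $j>0$. If $\iota_x(\Delta)\not\subset H_{j-1}$, the double coset formula replaces $\Delta$ by a subgroup of index $p$, and hence $w$ by $pw$. In this case \eqref{step} follows from the induction hypothesis.

Otherwise, put $\h=\log H_{j-1}$ and $Y=\log y$, and let $L$ denote the action of ${\rm ad}\,Y$ on $\h$ and on $\Lambda^3\h$. Then $w\in\Lambda^3\h$, and by the double coset formula the left side of \eqref{step} is
\[
p^{j-1}(\xi\wedge d\xi)\Bigl(\sum_{i=0}^{p-1}\exp(iL)w\Bigr).
\]
We have
\[
L^4\h\subset\pp_{4r+1}\subset\pp_{r+4}=p\,\pp_{r+1}\subset p\h.
\]
Since $\h/p\h$ has dimension $8$, the operator $L^3$ has rank at most two on it. By the Leibniz rule $L^9=0$ on $\Lambda^3(\h/p\h)$. In particular $L^{p-2}$ is divisible by $p$ on $\Lambda^3\h$. With $S_m=\sum_{i=0}^{p-1}i^m$ we can write
\[
\sum_{i=0}^{p-1}\exp(iL)-p=L\sum_{m\ge1}\frac{S_m}{m!}L^{m-1}.
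\]
Each term of the last sum is divisible by $p$. Indeed, the valuation of $m!$ is at most $\lfloor\frac{m-1}{p-1}\rfloor$, and that of $L^{m-1}$ is at least $\lfloor\frac{m-1}{p-2}\rfloor$. If $p-1$ divides $m$, the second number is strictly larger than the first. If not, $p$ divides $S_m$.

Hence $\sum_i\exp(iL)w=pw+pLw'$, where $w'\in\Lambda^3\h$ is obtained by applying a power series in $L$ to $w$. The vector $w$ is a cycle of the Lie algebra chain complex, and therefore so is $w'$. By Cartan's formula $pLw'$ is, up to sign, the boundary of $pY\wedge w'\in\Lambda^4\h$. Thus the two sides of \eqref{step} differ by
\[
\pm p^{j-1}(d\xi\wedge d\xi)(pY\wedge w').
\]
This lies in $\Z_p$ by \eqref{ind}, because $d\xi$ is integral on the sublattice $\log H_0\subset\h$ of index $p^{j-1}$.
\end{proof}

\begin{lemm}\label{neg3}
Let $p\ge11$ and let $P\to G$ be a continuous homomorphism to a finite group. Then $\int_\Gamma\gamma=0$ for all $\gamma\in N(G)_{(p)}$.
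\end{lemm}

\begin{proof}
By the double coset formula it suffices to show that the value in Lemma~\ref{transfer} is zero. Let $E_{ij}$ be the matrix units. For each cyclic permutation $(i,j,l)$ of $(1,2,3)$ put
\[
u_l=\xi(E_{ij})\xi(E_{ji}),\qquad t_l=\xi(E_{ii}-E_{jj}).
\]
By \eqref{kill} we must show that $t_3^2+4u_3$ lies in $I=(Dp^2)^{-1}\Z_p$.

By \eqref{ind}, the form $D\,d\xi\wedge d\xi$ is integral on $\pp_1=\log P$. For a traceless integral matrix $X={\rm diag}(s_1,s_2,s_3)$, the Pfaffian of $d\xi$ on the vectors $pX,E_{12},E_{23},pE_{31}$ is
\[
p^2\bigl((s_1-s_2)u_3+(s_2-s_3)u_1+(s_3-s_1)u_2\bigr).
\]
So all $u_l$ are congruent modulo $I$ to one number $u$. The Pfaffian on $E_{12},pE_{21},E_{23},pE_{32}$ is $p^2(t_3t_1+u_2)$, and similarly for the other two pairs of root $\mathfrak{sl}_2$'s. Thus $t_it_j\equiv-u$ for $i\ne j$. Since $t_1+t_2+t_3=0$, it follows that $t_i^2\equiv2u$ modulo $I$.

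Suppose that $u\notin I$. The identity $t_1^2t_2^2=(t_1t_2)^2$ then gives $4u^2\equiv u^2$ modulo $uI$, that is, $3u\in I$. This is a contradiction. Hence $u\in I$, and $t_3^2+4u_3\in I$.
\end{proof}

\section{A class of large order}

Let $\GL(R)$ and $\SL(R)$ denote the stable groups. By Quillen's theorem \cite{Qui}, $H^i(\GL(F_p),F_p)=0$ for $i>0$. We use this to construct a class $c\in H^3(\GL(\Z/p^2),F_p)$. All cochains are normalized. The cup product of two matrix-valued cochains is taken with respect to the pairing $\tr(XY)$, and groups act on matrices by conjugation.

Let $\Pi$ be a group. By a \emph{lift} we mean a map $s:\Pi\to\GL(\Z/p^2)$ with $s(1)=1$ whose reduction $\bar s$ modulo $p$ is a homomorphism. It has a $2$-cocycle $\epsilon_s$, defined by
\[
s(g)s(h)=(1+p\,\epsilon_s(g,h))\,s(gh).
\]
If $z$ is a matrix-valued $1$-cochain, the cocycle of $(1+pz)s$ is $\epsilon_s+\delta z$. Fix a lift $\sigma$ of the identity of $\GL(F_p)$ and a cochain $\nu$ with $\delta\nu=\epsilon_\sigma\cup\epsilon_\sigma$. For $s=(1+pz)\sigma\bar s$ put
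\[
\cs(s)=\bar s^*\nu+z\cup\bar s^*\epsilon_\sigma+\bar s^*\epsilon_\sigma\cup z+z\cup\delta z.
\]
Then $\delta\cs(s)=\epsilon_s\cup\epsilon_s$. Write $\sim$ for equality up to a coboundary. Since $z\cup\delta z'\sim\delta z\cup z'$, we have for all $s$ and $z$
\begin{equation}\label{var}
\cs((1+pz)s)\sim\cs(s)+z\cup\epsilon_s+\epsilon_s\cup z+z\cup\delta z.
\end{equation}
For $d\in\GL(\Z/p^2)$ we also have
\begin{equation}\label{conj}
\cs(dsd^{-1})\sim\cs(s).
\end{equation}
Indeed, \eqref{var} reduces this to the case $s=\sigma$, where the difference is a $3$-cocycle on $\GL(F_p)$.

Let $c$ be the class of $\cs({\rm id})$ on $\GL(\Z/p^2)$. If $\rho=(1+pz)s$ is a homomorphism, then $\delta z=-\epsilon_s$, and \eqref{var} becomes
\begin{equation}\label{pull}
\rho^*c=[\cs(s)+\epsilon_s\cup z].
\end{equation}
We identify $F_p$ with $p^{-1}\Z_p/\Z_p$.

\begin{lemm}\label{cnz}
We have $\int_\Gamma c\ne0$.
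\end{lemm}

\begin{proof}
The group $\Gamma$ has the characters $x(g)=g_{12}\bmod p$ and $y(g)=g_{21}/p\bmod p$. Take $s(g)=1+\tilde x(g)E_{12}$, where $\tilde x(g)\in\{0,\dots,p-1\}$ represents $x(g)$. Then $\epsilon_s=(\beta x)E_{12}$. The cochain $\cs(s)$ is a cocycle inflated from $\Z/p$, so its class is a multiple of $x\cup\beta x$. If $g\equiv(1+pz(g))s(g)$ modulo $p^2$, the $(2,1)$ entry of $z(g)$ is $y(g)$. By \eqref{pull}, the pullback of $c$ to $\Gamma$ is $\beta x\cup y$ plus a multiple of $x\cup\beta x$.

The character $x$ is represented by the form with values $p^{-1},0,0$ on $e,f,h$, and $y$ by the form with values $0,p^{-2},0$. By Lemma~\ref{link} and \eqref{kill}, $\int_\Gamma x\cup\beta x=0$ and $\int_\Gamma y\cup\beta x=2/p$.
\end{proof}

\begin{coro}\label{big}
For $k\ge2$ there is a class $\gamma_k\in H^3(\SL(\Z/p^k),\Q_p/\Z_p)$ such that $\int_\Gamma\gamma_k$ has order $p^{2k-2}$.
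\end{coro}

\begin{proof}
Since $K_2(\Z/p^k)=0$, we have $H_3(\SL(\Z/p^k),\Z)=K_3(\Z/p^k)$ by \cite{Ger}. For $p\ge5$ this is a finite group whose $p$-primary part is cyclic of order $p^{2k-2}$ \cite{ALS}. The functional $\int_\Gamma$ is evaluation on an element of this $p$-primary part. That element is not divisible by $p$, because $c$ has order $p$ and does not vanish on it. So it is a generator, and we let $\gamma_k$ be a faithful character of the $p$-primary part.
\end{proof}

\section{Residues}

\begin{lemm}\label{res2}
Let $G=\SL(2,\Z/p^k)$. Then $p^{\lfloor k/2\rfloor}\gamma\in U(G)$ for every $\gamma\in H^3(G,\Q_p/\Z_p)$.
\end{lemm}

\begin{proof}
Let $g\ne1$ be a $p$-element. Write $g\equiv1+p^aX$ with $0\le a<k$ and $X\in M_2(\Z_p)$ nonzero modulo $p$. The reduction of $X$ is traceless, so it is not scalar. The order of $g$ divides $p^{k-a}$, and if $2a\ge k$ we are done by Lemma~\ref{res}.

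Let $2a<k$. The centralizer of $g$ consists of the elements that are polynomials in $X$ modulo $p^{k-a}$. Lifting such a polynomial and dividing by a square root of its determinant, we see that $C_G(g)$ is generated by $A=\Gamma_{k-a}/\Gamma_k$ and the image of $T=\SL(2,\Z_p)\cap\Z_p[X]$. The group $A$ is Abelian of exponent $p^a$. The group $T$ is a compact Abelian $p$-adic Lie group of dimension one without $p$-torsion, so its pro-$p$ part is $\Z_p$.

Thus a Sylow $p$-subgroup $S$ of $C_G(g)$ contains $A$ with cyclic quotient, and $B_0(S)=0$ by Lemma~\ref{syl}. For an Abelian subgroup $B\subset S$ the quotient $B/(B\cap A)$ is cyclic, so $p^a$ annihilates $H_2(B,\Z)=\Lambda^2B$. Hence $p^a$ annihilates $H^2(S,\Q/\Z)$, and $p^a\partial_g\gamma=0$.
\end{proof}

For $n\ge3$ and large $k$ it will be enough to bound a residue by the order of the element. Level $p^2$ needs a separate argument, which rests on the following lifting statement.

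Let $e\in M_n(\Z)$ now be any nilpotent Jordan matrix, and let $A$ be its centralizer in $M_n(\Z)$. Then $A/p^j$ is the centralizer of $e$ modulo $p^j$. For a linear form $\phi:A\to\Z/p^j$ consider the subring
\[
A_\phi=\{b\in A/p^j\mid\phi([b,A])=0\}.
\]

\begin{lemm}\label{flat}
There is a number $p_0(n)>\max(2n,10)$ such that, for all $p\ge p_0(n)$ and all $e$, every $\phi:A\to F_p$ has a lift $\tilde\phi:A\to\Z/p^2$ for which $A_{\tilde\phi}\to A_\phi$ is onto. One can take $p_0(3)=11$.
\end{lemm}

\begin{proof}
Over $\Q$, stratify the affine space of linear forms on $A$ by smooth subvarieties on which the form $\phi([\cdot,\cdot])$ has constant rank. After inverting finitely many primes, this extends to a stratification by smooth schemes over which the kernel of the form is a subbundle compatible with base change. Every $F_p$-point of a stratum then lifts to $\Z/p^2$. As there are finitely many $e$, the first claim follows.

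Let $n=3$. If $e$ has rank two, $A$ is commutative. If $e=0$, then $\phi=\tr(X\,\cdot\,)$, and we lift the rational canonical form of $X$, preserving the divisibility of its invariant factors. If $e=E_{12}$, then $\phi([\cdot,\cdot])$ is an alternating form on the lattice $A/\langle1,e\rangle$ of rank three. When this form is nonzero, any lift of $\phi$ works. When it is zero, take a lift that vanishes on the direct summand $[A,A]=\langle E_{12},E_{13},E_{32}\rangle$.
\end{proof}

\begin{lemm}\label{res3}
For $p\ge p_0(n)$, the image of $c$ in $H^3(\SL(n,\Z/p^2),\Q/\Z)$ lies in $U(\SL(n,\Z/p^2))$.
\end{lemm}

\begin{proof}
It suffices to work in $\GL(n,\Z/p^2)$. Let $g$ be a $p$-element with centralizer $C$. After conjugation, $g\equiv g_0=\exp e$ modulo $p$ for a Jordan matrix $e$. Put $\bar C=(A/p)^*$ and choose a lift $s_0:\bar C\to(A/p^2)^*$ of the identity. Its cocycle $\epsilon$ takes values in $A/p$.

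The map $s(j,h)=g_0^js_0(h)$ is a lift on $\Z\times\bar C$, and its cocycle is the pullback of $\epsilon$. Hence $\cs(s)-\cs(s_0)$ is a cocycle on $\Z\times\bar C$. By \eqref{var} its class does not depend on $s_0$. Let $\theta\in H^2(\bar C,F_p)$ be its slant product with the generator $t$ of $\Z$.

On $\Z\times C$ write $g^jh=(1+pz(j,h))s(j,\bar h)$. By \eqref{pull} and \eqref{slant},
\begin{equation}\label{two}
\partial_gc=\theta+\phi\circ\epsilon\quad\text{on }C,\qquad\text{where }\phi(b)=\tr(b\,z(t)).
\end{equation}
Here we use that $C$ fixes the form $\phi$ on $A$. This holds because $\delta z=-\epsilon$ gives $h\cdot z(t)-z(t)=g\cdot z(h)-z(h)$, and the right side is orthogonal to $A/p$. In particular the image of $C$ in $\bar C$ lies in $A_\phi^*$. We show that both terms of \eqref{two} vanish with coefficients in $\Q/\Z$.

Let $a$ be an integer which is a primitive root modulo $p$. Grade $\Z^n$ so that the generators of the Jordan blocks have degree $0$ and $e$ has degree $1$, and let $d$ act by $a^i$ in degree $i$. Then $dg_0d^{-1}=g_0^a$, and \eqref{conj} gives $\theta=a\,d^*\theta$, where $d^*$ is the pullback by $h\mapsto dhd^{-1}$. The ring $A$ lies in degrees $0,\dots,n-1$. So $\bar C$ has a Sylow $p$-subgroup with a $d$-stable subnormal series, on whose factors $\Z/p$ the element $d$ acts by powers $a^i$ with $0\le i\le n-1$. By the Hochschild--Serre spectral sequence, the eigenvalues of $d^*$ on $H^2(\bar C,F_p)$ are among the $a^i$ with $0\le i\le2n-2$. Since $p>2n$, none of them is $a^{-1}$. Thus $\theta=0$.

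Choose $\tilde\phi$ as in Lemma~\ref{flat}, and let $S$ be a Sylow $p$-subgroup of $A_\phi^*$. The span of $S-1$ is a subring whose $n$-th power is zero, so its preimage $M\subset A_{\tilde\phi}$ satisfies $M^{2n}=0$. As $p>2n$, the logarithm is defined on $1+M$. The form $\tilde\phi$ vanishes on brackets in $M$, so by the Campbell--Hausdorff formula $\tilde\phi\circ\log$ is a homomorphism $1+M\to\Z/p^2$. It sends $1+pb$ to $p\phi(b)$. The class of $\phi\circ\epsilon$ on $S$ may be computed with a lift $s_0$ that takes $S$ into $1+M$. It is then the coboundary of the $\Q/\Z$-valued cochain $p^{-2}\tilde\phi(\log s_0)$. Hence it vanishes on $S$, and so on $A_\phi^*$.
\end{proof}

We can now assemble the three steps.

\begin{thm}[Main]\label{main}
Let $G=\PSL(n,\Z/m)$, and let $p^k$, with $k\geq2$, be the exact power of a prime $p$ dividing $m$.
\begin{enumerate}
\item If $n=2$ and $p\ge5$, then $H^3_\nr(G)$ contains an element of order $p^{\lfloor(k-1)/2\rfloor}$.
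\item If $3\le n\le p^s$, $p\ge11$, $p\nmid n$ and $k>s$, then $H^3_\nr(G)$ contains an element of order $p^{k-1-s}$.
\item If $n\ge3$ and $p\ge p_0(n)$, then $H^3_\nr(G)$ contains an element of order $p$. Here $p_0(3)=11$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $G_k=\SL(n,\Z/p^k)$. In all three cases $p\nmid n$, so the scalars in $G_k$ form a group of order prime to $p$. By Lemma~\ref{res}, a $p$-primary class $\gamma\in U(G_k)$ descends to the direct factor $\PSL(n,\Z/p^k)$ of $G$ and defines an element of $U(G)$. Map $\Gamma$ to $G$ through this factor. By Theorem~\ref{peyre}, the order of the image of $\gamma$ in $H^3_\nr(G)$ is at least the order of $\int_\Gamma\gamma$ modulo $\int_\Gamma N(G)_{(p)}$.

For (1) take $\gamma=p^{\lfloor k/2\rfloor}\gamma_k$, which lies in $U(G_k)$ by Lemma~\ref{res2}. By Corollary~\ref{big} and Lemma~\ref{neg2}, the order is at least $p^j$, where
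\[
j=(2k-2)-\lfloor k/2\rfloor-(k-1)=\lfloor(k-1)/2\rfloor.
\]

For $n\ge3$ the map $\Gamma\to G$ extends to $P$, so $\int_\Gamma N(G)_{(p)}=0$ by Lemma~\ref{neg3}. If $n\le p^s$, every $p$-element of $G_k$ has order dividing $p^{s+k-1}$. Hence $\gamma=p^{s+k-1}\gamma_k$ lies in $U(G_k)$ by Lemma~\ref{res}. Its integral has order $p^{k-1-s}$, which proves (2).

Part (3) for $k\ge3$ follows from (2) with $s=1$. For $k=2$ take $\gamma=c$ and apply Lemmas~\ref{res3} and~\ref{cnz}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
The nonvanishing statements are contained in Theorem~\ref{main}. For the vanishing statements, $G$ is a product of groups $\PSL(2,\Z/p^k)$ with $k\le2$, or of groups $\PSL(3,F_p)$. A Sylow $p$-subgroup of such a factor has order at most $p^4$, so it has an Abelian subgroup of index at most $p$. Every other Sylow subgroup lies in the normalizer of a maximal torus, so it has an Abelian normal subgroup of index at most $3$. Lemma~\ref{syl} now applies.
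\end{proof}

\end{document}
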